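\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent{\bf #1}}

\begin{document}

\title{\bf Nonlocal Ernst Equations and a Sharp Criterion for Reflection Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Ernst equations with $N$ abelian gauge fields have exactly $N+3$ inequivalent nonlocal point reductions, for every $N\ge 0$. One of them contains, up to gauge and duality, every solution that has a reflection symmetric metric and is regular on some piece of the axis. Whether such a solution is reflection symmetric is decided by the first $2N+2$ coefficients of its metric at the axis, and none of these can be omitted. Asymptotic flatness is not assumed. For $N\ge2$ we show that, without an axis, the gauge fields need not inherit the symmetry of the metric.
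\end{abstract}

\section{Introduction}

A nonlocal reduction of an integrable system ties the fields at a point to the fields at its mirror image. Such reductions, and later their shifted versions, were introduced by Ablowitz and Musslimani \cite{am1,am2}. G\"urses, Pekcan and Zheltukhin traced them to discrete symmetries of the unreduced system \cite{gpz}.

Stationary axially symmetric gravity coupled to $N$ abelian gauge fields is governed by the Ernst equations \cite{ernst,gur84}. For odd $N$, G\"urses \cite{gur21} found two nonlocal reductions of these equations, and he also considered a shifted reduction. By adding a second constraint, which makes the equations local again, he obtained a class of reflection symmetric solutions that need not be asymptotically flat. This leaves open whether other reductions exist, and whether all reflection symmetric spacetimes come from one of them.

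Reflection symmetry of asymptotically flat vacuum solutions was characterized by Kordas \cite{kordas} and by Meinel and Neugebauer \cite{mn}. Following a conjecture of Pach\'on and Sanabria-G\'omez \cite{ps}, Ernst, Manko and Ruiz \cite{emr1,emr2} treated $N=1$. They showed that symmetry of all the metric functions is equivalent to a mirror relation for the potentials, and they expressed this by axis data in the asymptotically flat case. Their proof uses the fact, familiar from Rainich's theory \cite{rainich}, that the stress tensor fixes a single Maxwell field up to a phase. For several fields it fixes only the Hermitian products of the gradients of the potentials, and the argument does not apply.

In this work we answer both questions for all $N$. Theorem \ref{class} lists the nonlocal point reductions. Theorem \ref{rigid} shows that $2N+2$ coefficients of the metric on an axis interval determine the whole solution, up to gauge and a constant $U(N)$ duality rotation. Our main result, Theorem \ref{main}, then identifies the reflection symmetric spacetimes with the solutions of one nonlocal Ernst equation. It also replaces symmetry of the metric in two variables by $2N+2$ conditions in one variable, which for regular solutions strengthens \cite{emr1} already at $N=1$. Proposition \ref{sharp} shows that the number $2N+2$ is optimal, and that the direct extension of the theorem of \cite{emr1} to $N\ge2$, with no axis, is false.

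\section{Ernst Equations with $N$ Abelian Gauge Fields}

We use the line element
\begin{equation}
ds^2=f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right]-f\,(dt-w\,d\varphi)^2
\end{equation}
and the potentials $\E(\rho,z)\in\mathbb C$, $\Phi(\rho,z)\in\mathbb C^N$. Let $\ip uv=\sum\bar u_av_a$, and let $\nabla$ and $\nabla^2$ be the operators of flat $\mathbb R^3$ in cylindrical coordinates. With
\begin{equation}\label{gam}
f=\re\E+|\Phi|^2,\qquad \Gamma=\nabla\E+2\ip{\Phi}{\nabla\Phi}=\nabla f+i\tau ,
\end{equation}
the Ernst equations are \cite{ernst,gur84}
\begin{equation}\label{ernst}
f\,\nabla^2\E=\Gamma\cdot\nabla\E,\qquad f\,\nabla^2\Phi=\Gamma\cdot\nabla\Phi .
\end{equation}
They guarantee the integrability of the equations for the other metric functions,
\begin{equation}\label{quad}
\begin{aligned}
w_\rho&=\rho f^{-2}\tau^z,\qquad w_z=-\rho f^{-2}\tau^\rho,\\
\gamma_\rho&=\tfrac14\rho f^{-2}\left(|\Gamma^\rho|^2-|\Gamma^z|^2\right)-\rho f^{-1}\left(|\Phi_\rho|^2-|\Phi_z|^2\right),\\
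\gamma_z&=\tfrac12\rho f^{-2}\re(\bar\Gamma^\rho\Gamma^z)-2\rho f^{-1}\re\ip{\Phi_\rho}{\Phi_z}.
\end{aligned}
\end{equation}
Superscripts $\rho,z$ denote components and subscripts $\rho,z$ denote derivatives. Equations (\ref{ernst}) give $\nabla\cdot\Gamma=f^{-1}\Gamma\cdot\Gamma+2|\nabla\Phi|^2$. The real part of this identity and the curl of (\ref{gam}) are
\begin{align}
\nabla^2f&=f^{-1}\left(|\nabla f|^2-|\tau|^2\right)+2|\nabla\Phi|^2,\label{feq}\\
\partial_\rho\tau^z-\partial_z\tau^\rho&=4\im\ip{\Phi_\rho}{\Phi_z}.\label{weq}
\end{align}
The group of gauge and duality transformations
\begin{equation}\label{gauge}
\Phi\to U\Phi+b,\qquad \E\to\E-2\ip{b}{U\Phi}-|b|^2+ia ,
\end{equation}
with constants $U\in U(N)$, $b\in\mathbb C^N$, $a\in\mathbb R$, preserves $f$, $\Gamma$, the field equations and the metric.

In the variable $Z=(1+\E,\,2\Phi)/(1-\E)\in\mathbb C^{N+1}$ the equations take the form used in \cite{gur21},
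\begin{equation}\label{ball}
(|Z|^2-1)\,\nabla^2Z=2\ip{Z}{\nabla Z}\cdot\nabla Z .
\end{equation}
We regard $Z$ and $(\E,\Phi)$ as two affine charts of $\mathbb{CP}^{N+1}$, so $\E=1$ is allowed. As is well known, (\ref{ball}) is the harmonic map equation for the $U(N+1,1)$ invariant K\"ahler metric on $\mathcal T=\mathbb{CP}^{N+1}\setminus\{|Z|=1\}$. This metric has constant nonzero holomorphic sectional curvature. For $N\ge1$ it is indefinite outside the unit ball.

\head{Nonlocal Reductions}: In the spirit of \cite{gpz}, a \emph{nonlocal point reduction} is a constraint $Z\circ\sigma=F(Z)$ such that $Z\mapsto F\circ Z\circ\sigma$ sends local solutions of (\ref{ball}) to local solutions. Here $\sigma\ne\mathrm{id}$ is a smooth involution of a connected open subset of the half plane $\rho>0$, and $F$ is a smooth involution (possibly the identity) of a connected open subset of $\mathcal T$. We write $\Psi^\ve(\rho,z)=\Psi(\rho,-z)$, and $S_q=\mathrm{diag}(1,\dots,1,-1,\dots,-1)$ with $q$ entries $-1$.

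\begin{theorem}\label{class}
Up to translations of $z$ and the action of $U(N+1,1)$, there are exactly $N+3$ nonlocal point reductions:
\[
({\rm R})\quad Z^\ve=\bar Z,\qquad\qquad ({\rm C}_q)\quad Z^\ve=S_qZ,\quad q=0,1,\dots,N+1 .
\]
\end{theorem}

\begin{proof}
These constraints plainly come from symmetries of (\ref{ball}). Conversely, let $(\sigma,F)$ be a reduction. Let $D$ be the connection of $\mathcal T$, and put $\sigma=(\sigma^1,\sigma^2)$ and $s^{ij}=\nabla\sigma^i\cdot\nabla\sigma^j$. The equation for $F\circ Z\circ\sigma$ is
\[
dF\left(s^{ij}D_i\partial_jZ+\nabla^2\sigma^i\,\partial_iZ\right)+s^{ij}(DdF)(\partial_iZ,\partial_jZ)=0 .
\]
By the Cauchy--Kovalevskaya theorem, every 2-jet obeying (\ref{ball}) belongs to a local solution. Jets with $dZ=0$ give $s^{ij}=s\,\delta^{ij}$. So $\sigma$ is conformal, its components are harmonic in the plane, and $\nabla^2\sigma^i=\sigma^i_\rho/\rho$. The terms linear in $dZ$ now give $\sigma^2_\rho=0$ and $\sigma^1\sigma^1_\rho=s\rho$. Hence $\sigma=(|\alpha|\rho,\alpha z+z_0)$, and $\alpha=-1$ because $\sigma$ is a nontrivial involution. A translation removes $z_0$.

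The terms quadratic in $dZ$ give $DdF=0$. Thus $F$ preserves the curvature tensor $R$ and the Ricci tensor, which is a nonzero multiple of the metric. So $F$ is an isometry. Let $J$ be the complex structure. For non-null $Y$, the vector $JY$ spans an eigenspace of $X\mapsto R(X,Y)Y$ on $Y^\perp$, and any other eigenvalue there is a quarter as large. Therefore $dF\circ J=\pm J\circ dF$. By Witt's theorem, some unitary or antiunitary map $A$ of $\mathbb C^{N+1,1}$ induces the same value and differential as $F$ at one point. An isometry is determined by these data, so $A$ induces $F$, and $A^2$ is a scalar.

The rest is standard linear algebra (compare \cite{goldman}). If $A$ is unitary, a phase makes $A^2=1$. The eigenspaces are orthogonal, and after a change of sign the $+1$ eigenspace contains a negative vector. An orthonormal eigenbasis gives $({\rm C}_q)$. If $A$ is antiunitary, then $A^2=\pm1$. If $A^2=-1$, a negative vector $v$ and its image $Av$ would be orthogonal negative vectors, which the signature forbids. So $A^2=1$, and an orthonormal basis of fixed vectors gives (R).

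Finally, (R) is the only antiholomorphic case, and the $({\rm C}_q)$ are distinguished by the dimension of their fixed sets in the unit ball.
\end{proof}

The constraint (R) is solved by $Z=e^{-i\pi/4}(u+iu^\ve)$, where $u(\rho,z)\in\mathbb R^{N+1}$ is unconstrained. Then (\ref{ball}) splits into the real nonlocal equation
\begin{equation}\label{nonloc}
\begin{aligned}
(|u|^2+|u^\ve|^2-1)\nabla^2u={}&\nabla(|u|^2+|u^\ve|^2)\cdot\nabla u\\
&-2\left(\ip{u}{\nabla u^\ve}-\ip{u^\ve}{\nabla u}\right)\cdot\nabla u^\ve
\end{aligned}
\end{equation}
and its mirror image. This nonlocal Ernst equation exists for every $N$, including vacuum.

For odd $N$, split $Z=(Z_1,Z_2)$ into halves. In the variables $\xi,\eta=(Z_1\pm iZ_2)/\sqrt2$, (R) becomes $\eta=\bar\xi^\ve$, so (\ref{nonloc}) is equivalent to the second nonlocal equation of \cite{gur21}. In the variables $\xi,\eta=(Z_1\pm Z_2)/\sqrt2$, $({\rm C}_{(N+1)/2})$ becomes $\eta=\xi^\ve$, which gives the first. The reductions of \cite{gur21} that reverse the prolate coordinate $x$ relate the two separate sheets $x>1$ and $x<-1$, and put no constraint on a single sheet.

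\section{Gauge Fields from the Metric at the Axis}

Let $\Omega\subset\mathbb R^3$ be open, connected and rotationally invariant, and suppose that it meets the axis. A \emph{regular solution} is a smooth axisymmetric solution of (\ref{ernst}) on $\Omega$ with $f\neq0$ and with single valued $w$ and $\gamma$. It is real analytic, since it solves an analytic elliptic system \cite{morrey}. Sources, horizons and ergoregions may be left outside $\Omega$. The constant values of $w$ and $\gamma$ on each axis interval are unrestricted, so NUT charges and struts are allowed.

The axis data are $e(z)=\E(0,z)$ and $\phi(z)=\Phi(0,z)$. The next lemma is well known for $N\le1$ (see \cite{he} for vacuum).

\begin{lemma}\label{axis}
Two regular solutions on $\Omega$ with the same data on an axis interval coincide. Any analytic data near $z_*$ with $\re e+|\phi|^2\ne0$ belong to a regular solution in a ball about $(0,z_*)$.
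\end{lemma}

\begin{proof}
In real components (\ref{ernst}) reads
\[
\Psi_{\rho\rho}+\rho^{-1}\Psi_\rho=-\Psi_{zz}+Q(\Psi)(\Psi_\rho,\Psi_\rho)+Q(\Psi)(\Psi_z,\Psi_z),
\]
where $Q(\Psi)$ is bilinear and depends analytically on $\Psi$. Put $\Psi=\sum\Psi_n(z)\rho^n$ with $\Psi_1=0$. Then $n^2\Psi_n$ equals the coefficient of $\rho^{n-2}$ on the right, which involves only $\Psi_0,\dots,\Psi_{n-1}$. So $\Psi_0$ determines the series, and its odd terms vanish. Uniqueness follows by analyticity.

For convergence, expand about $z_*$ and $\Psi_0(z_*)$, replace the data and $Q$ by majorants, and consider
\[
V_{\rho\rho}=V_{zz}+\hat Q(V)(V_\rho,V_\rho)+\hat Q(V)(V_z,V_z),\qquad V_\rho(0,z)=0 .
\]
Its recursion has the factor $n(n-1)\le n^2$, so $V$ majorizes $\Psi$. The series $V$ converges by the Cauchy--Kovalevskaya theorem.
\end{proof}

Near an axis interval, $f$ and $w$ are even in $\rho$, and $w$ equals a constant $w_0$ on the interval. We define the \emph{axis coefficients} $m_0,m_1,m_2,\dots$ of the metric by
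\begin{equation}\label{m}
f=\sum_{j\ge0}m_{2j}(z)\rho^{2j},\qquad w=w_0+\sum_{j\ge0}m_{2j+1}(z)\rho^{2j+2}.
\end{equation}
By (\ref{gam}) and (\ref{quad}),
\begin{equation}\label{e}
\re e=m_0-|\phi|^2,\qquad \im e'=2m_0^2m_1-2\im\ip{\phi}{\phi'} .
\end{equation}
The gauge fields give the real invariants
\[
g_{2j}=|\phi^{(j)}|^2,\qquad g_{2j+1}=\im\ip{\phi^{(j)}}{\phi^{(j+1)}},\qquad j\ge1 .
\]
The products $G_{kl}=\ip{\phi^{(k)}}{\phi^{(l)}}$, $k,l\ge1$, satisfy
\begin{equation}\label{G}
\begin{gathered}
G_{jj}=g_{2j},\qquad G_{j,j+1}=\tfrac12g_{2j}'+ig_{2j+1},\\
G_{k,l+1}=G_{kl}'-G_{k+1,l},\qquad G_{lk}=\bar G_{kl}.
\end{gathered}
\end{equation}
By induction on $|l-k|$, each $G_{kl}$ is a linear combination of $g_2,\dots,g_{k+l}$ and their derivatives. The key point is that each new coefficient of the metric reveals exactly one new invariant.

\begin{lemma}\label{tri}
For every $j\ge1$,
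\begin{equation}\label{triang}
m_{2j}=c_{2j}\,g_{2j}+P_{2j},\qquad m_0^2\,m_{2j+1}=c_{2j+1}\,g_{2j+1}+P_{2j+1}.
\end{equation}
Here $c_d$ is a positive number, and $P_d$ is a real polynomial in $1/m_0$ and in $m_0,\dots,m_{d-1}$, $g_2,\dots,g_{d-1}$ and their derivatives. Neither $c_d$ nor the polynomial $P_d$ depends on the solution.
\end{lemma}

\begin{proof}
Fix $d\ge2$, and write $\equiv$ for equality modulo universal polynomials in the quantities allowed in $P_d$. By (\ref{G}), $G_{kl}\equiv0$ for $k+l<d$. For $k+l=d$,
\begin{equation}\label{top}
G_{kl}\equiv(-1)^{k-j}g_d\quad(d=2j),\qquad G_{kl}\equiv(-1)^{k-j}\,i\,g_d\quad(d=2j+1).
\end{equation}
From (\ref{quad}) and (\ref{m}),
\[
\tau^z=f^2\sum_n(2n+2)\,m_{2n+1}\rho^{2n},\qquad \tau^\rho=-f^2\sum_n m_{2n+1}'\rho^{2n+1}.
\]
Hence the coefficients of $\rho^n$ in $\nabla f$, $\tau$ and $f^{-1}\Gamma$ involve only $m_0,\dots,m_{n+1}$, and $\Gamma^\rho$ vanishes on the axis.

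Write $\Phi=\sum\phi_k\rho^{2k}$, with $\phi_0=\phi$. The coefficient of $\rho^{2k-2}$ in $\nabla^2\Phi=f^{-1}\Gamma\cdot\nabla\Phi$ expresses $4k^2\phi_k+\phi_{k-1}''$ as a combination of $\phi_0',\dots,\phi_{k-1}'$ and $\phi_1,\dots,\phi_{k-1}$. By induction,
\begin{equation}\label{phik}
\phi_k=(-1)^k\kappa_k\,\phi^{(2k)}+\sum_{n=1}^{2k-1}a_{kn}\,\phi^{(n)},\qquad \kappa_k=\frac1{4^k(k!)^2},
\end{equation}
where the scalars $a_{kn}$ are universal polynomials in $1/m_0$ and in $m_0,\dots,m_{2k-1}$ and their derivatives.

For $d=2j$, take the coefficient of $\rho^{2j-2}$ in (\ref{feq}). Using (\ref{phik}) and (\ref{top}) we get
\begin{align*}
2j^2m_{2j}&\equiv\sum_{k+l=j-1}\ip{\phi_k'}{\phi_l'}+\sum_{k+l=j}4kl\,\ip{\phi_k}{\phi_l}\\
&\equiv(-1)^{j-1}\!\!\sum_{k+l=j-1}\!\!\kappa_k\kappa_l\,G_{2k+1,2l+1}+(-1)^j\sum_{k+l=j}4kl\,\kappa_k\kappa_l\,G_{2k,2l}\\
&\equiv\Big(\sum_{k+l=j-1}\kappa_k\kappa_l+\sum_{k+l=j}4kl\,\kappa_k\kappa_l\Big)\,g_{2j}.
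\end{align*}
For $d=2j+1$, the coefficient of $\rho^{2j-1}$ in (\ref{weq}) gives
\begin{align*}
j(j+1)\,m_0^2\,m_{2j+1}&\equiv\sum_{k+l=j}2k\im\ip{\phi_k}{\phi_l'}\equiv(-1)^j\sum_{k+l=j}2k\,\kappa_k\kappa_l\im G_{2k,2l+1}\\
&\equiv\Big(\sum_{k+l=j}2k\,\kappa_k\kappa_l\Big)\,g_{2j+1}.
\end{align*}
The sums run over $k,l\ge0$, and the factors $kl$ and $k$ remove all terms with an undifferentiated $\phi$. Both brackets are positive.
\end{proof}

For example, the first two relations are
\begin{align}
4m_2&=2g_2-m_0''+m_0'^2/m_0-4m_0^3m_1^2,\label{m2}\\
8m_0^2m_3&=2g_3-4m_0m_1g_2-8m_0m_1m_2-(m_0^2m_1')'.\nonumber
\end{align}
Given any real analytic functions $m_0\ne0,m_1,\dots,m_{2N+1}$, we can solve (\ref{triang}) successively for $g_2,\dots,g_{2N+1}$. We then define $G_{kl}$ for $k+l\le2N+1$ by (\ref{G}), using the recursion for $k<l$. The recursion holds for $k=l$ by the first line of (\ref{G}), and for $k>l$ by conjugation. Let $\mathsf G=(G_{kl})_{k,l\le N}$ be the resulting Hermitian matrix.

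\begin{theorem}\label{rigid}
(a) If two regular solutions on $\Omega$ have the same $m_0,\dots,m_{2N+1}$ on an axis interval, then they differ by a transformation (\ref{gauge}).

(b) Let $m_0,\dots,m_{2N+1}$ be real analytic near $z_*$, with $m_0(z_*)\ne0$ and $\mathsf G(z_*)$ positive definite. Then they are the first axis coefficients of a regular solution in a ball about $(0,z_*)$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{tri}, the axis data $\phi$ and $\tilde\phi$ have the same $g_2,\dots,g_{2N+1}$, and hence the same $G_{kl}$ for $k+l\le2N+1$. We now use the classical Frenet argument for curves. Let $p\le N$ be the largest integer for which $\Delta_p=\det(G_{kl})_{k,l\le p}$ is not identically zero, with $\Delta_0=1$. On a subinterval where $\Delta_p\ne0$, the vectors $\phi',\dots,\phi^{(p)}$ are independent. Their span contains $\phi^{(p+1)}$, because either $p=N$ or $\Delta_{p+1}$ vanishes identically. Thus
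\[
\phi^{(p+1)}=\sum_{l=1}^p\lambda_l\,\phi^{(l)},\qquad\text{where}\quad \sum_{l=1}^pG_{kl}\lambda_l=G_{k,p+1}\quad(1\le k\le p).
\]
The same holds for $\tilde\phi$, with the same $\lambda_l$. Since the Gram matrices agree, some $U\in U(N)$ maps $\phi^{(l)}$ to $\tilde\phi^{(l)}$ at one point, for $1\le l\le p$. Uniqueness for this linear differential equation gives $\tilde\phi=U\phi+b$.

After a transformation (\ref{gauge}) we therefore have $\tilde\phi=\phi$ on an interval. By (\ref{e}), $\tilde e-e$ is an imaginary constant there, which the parameter $a$ removes. Lemma \ref{axis} completes the proof.

(b) Put $\mathsf H=(G_{k,l+1})_{k,l\le N}$ and $\Lambda=\mathsf G^{-1}\mathsf H$. By (\ref{G}),
\[
\mathsf G'=\mathsf H^\dagger+\mathsf H=\Lambda^\dagger\mathsf G+\mathsf G\Lambda .
\]
Solve $X'=X\Lambda$ with $X(z_*)=\mathsf G(z_*)^{1/2}$. Then $X^\dagger X$ and $\mathsf G$ solve the same linear initial value problem, so $X^\dagger X=\mathsf G$ and $X^\dagger X'=\mathsf H$. For $l<N$, column $l$ of $\Lambda$ is the $(l+1)$-st unit vector. Hence the columns of $X$ are $\phi',\dots,\phi^{(N)}$ for an analytic curve $\phi$, and this curve has the required $g_2,\dots,g_{2N+1}$.

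Define $e$ by (\ref{e}) and apply Lemma \ref{axis}. The resulting solution has the given $m_0$ and $m_1$. By (\ref{triang}) and induction it also has the given $m_2,\dots,m_{2N+1}$.
\end{proof}

\section{Reflection Symmetry and Its Shifted Form}

Let $\Omega$ be invariant under $z\to-z$. As in \cite{emr1}, the metric is called \emph{symmetric} if $f$, $\gamma$ and $w$ are even in $z$. It is called \emph{antisymmetric} if $f$ and $\gamma$ are even and $w$ is odd up to an additive constant. These definitions impose nothing on the gauge fields.

\begin{theorem}\label{main}
Let $N\ge0$, let $(\E,\Phi)$ be a regular solution on $\Omega$, and let $I\subset\Omega$ be any open interval of the axis. The following are equivalent:
\begin{itemize}
\item[(i)] the metric is symmetric;
\item[(ii)] $m_d(-z)=m_d(z)$ for $z\in I$ and $0\le d\le2N+1$;
\item[(iii)] after a transformation (\ref{gauge}), $\E^\ve=\bar\E$ and $\Phi^\ve=\bar\Phi$. This is the reduction {\rm(R)}, which is equivalent to the nonlocal Ernst equation (\ref{nonloc}).
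\end{itemize}
Likewise, the following are equivalent:
\begin{itemize}
\item[(i$'$)] the metric is antisymmetric;
\item[(ii$'$)] $m_d(-z)=(-1)^dm_d(z)$ for $z\in I$ and $0\le d\le2N+1$;
\item[(iii$'$)] after a transformation (\ref{gauge}), $\E^\ve=\E$ and $\Phi^\ve=S_q\Phi$ for some $0\le q\le N$. This is the reduction $({\rm C}_q)$.
\end{itemize}
\end{theorem}

The intervals $I$ and $-I$ may lie on opposite sides of a star or a black hole.

\begin{proof}
Since $\Omega$ is connected, it contains a point $o$ with $z=0$. By (\ref{gam})--(\ref{quad}), the pair $(\bar\E^\ve,\bar\Phi^\ve)$ is a regular solution with metric functions $(f^\ve,w^\ve,\gamma^\ve)$. The pair $(\E^\ve,\Phi^\ve)$ is a regular solution with metric functions $(f^\ve,-w^\ve,\gamma^\ve)$.

If (iii) holds, then $f^\ve=f$, while $w^\ve-w$ and $\gamma^\ve-\gamma$ are constants that vanish at $o$. This gives (i). In the same way (iii$'$) gives (i$'$), with $w^\ve+w$ constant. The implications (i)$\Rightarrow$(ii) and (i$'$)$\Rightarrow$(ii$'$) follow from (\ref{m}).

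Assume (ii). Use (\ref{gauge}) to make $\Phi(o)=0$ and $\E(o)$ real. By Theorem \ref{rigid}(a), $(\bar\E^\ve,\bar\Phi^\ve)$ is obtained from $(\E,\Phi)$ by some transformation (\ref{gauge}). Evaluation at $o$ gives $b=0$ and $a=0$. Therefore
\[
\E^\ve=\bar\E,\qquad \Phi^\ve=C\Phi ,
\]
where $Cv=\overline{Uv}$ is antiunitary. Let $W\subset\mathbb C^N$ be the complex span of the values of $\Phi$. Then $CW=W$, and reflecting twice gives $C^2=1$ on $W$. The vectors of $W$ fixed by $C$ form a real form of $W$ on which the Hermitian product is real. So $W$ has an orthonormal basis of fixed vectors, which we complete to an orthonormal basis of $\mathbb C^N$. In this basis $\Phi^\ve=\bar\Phi$, and the change of basis is a duality rotation.

Assume (ii$'$). The same argument applied to $(\E^\ve,\Phi^\ve)$ gives $\E^\ve=\E$ and $\Phi^\ve=U\Phi$, with $U^2=1$ on $W$. An orthonormal eigenbasis of $W$, completed as before, gives (iii$'$).
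\end{proof}

For odd $N$, the theorem shows that the second nonlocal equation of \cite{gur21}, with no further constraint, describes all regular solutions with a symmetric metric. The metric is to be read off in the variable $Z$ of Section 2. In the class given by the Lemma of \cite{gur21}, by contrast, $\eta$ is a constant multiple of $\xi$ or of $\bar\xi$.

\head{Sharpness}: Neither the number of conditions nor the axis can be given up.

\begin{proposition}\label{sharp}
(a) For every $N\ge0$ and every $0\le d\le2N+1$, there is a regular solution in a ball about the origin that satisfies all conditions in (ii) and (ii$'$) except those on $m_d$. Its metric is neither symmetric nor antisymmetric.

(b) For every $N\ge2$ there is an analytic solution with $f>0$ on a shell $|\rho-1|<\delta$ whose metric is symmetric, but which satisfies neither (iii) nor (iii$'$).
\end{proposition}

\begin{proof}
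(a) Start from the axis data $e=1$, $\phi=(z,z^2,\dots,z^N)$. By uniqueness in Lemma \ref{axis}, the solution is real and satisfies (iii$'$). So its coefficients $m_{2j+1}$ vanish and its coefficients $m_{2j}$ are even functions. Moreover $\mathsf G(0)=\mathrm{diag}\big((1!)^2,\dots,(N!)^2\big)$. Add $\delta\,(1+z)$ to $m_d$ and keep the other $2N+1$ functions. For small $\delta\ne0$, Theorem \ref{rigid}(b) gives a solution with these coefficients. The new $m_d$ violates both (ii) and (ii$'$).

(b) Take
\[
\E=\E_0(\rho)+iz,\qquad \Phi=\left(R_+(\rho)e^{iz},\,R_-(\rho)e^{-iz},\,0,\dots,0\right).
\]
Then $f$ and $\Gamma$ depend only on $\rho$, and (\ref{ernst}) becomes a system of second order ordinary differential equations. Solve it near $\rho=1$ with
\[
\E_0(1)=-1,\qquad \E_0'(1)=-4i,\qquad R_\pm(1)=1,\qquad R_\pm'(1)=i .
\]
At $\rho=1$ we have $f=1$, $\Gamma^\rho=0$, $\Gamma^z=i$ and $\ip{\Phi_\rho}{\Phi_z}=0$. Hence $w_z=\gamma_z=0$ and $w_\rho=1$ there. The right sides of (\ref{quad}) do not depend on $z$, so integrability makes $w_z$ and $\gamma_z$ constant, and therefore zero. The metric is thus independent of $z$, and so it is symmetric. It is not antisymmetric, because $w_\rho\ne0$. This excludes (iii$'$).

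If (iii) held, we would have $\Phi^\ve=M\bar\Phi+b$ for a constant matrix $M$ and a constant vector $b$. At $\rho=1$ both $\Phi^\ve$ and $\bar\Phi$ equal $(e^{-iz},e^{iz},0,\dots,0)$. Since $1,e^{iz},e^{-iz}$ are linearly independent, $b=0$ and $M$ fixes the first two unit vectors. Then $R_\pm$ are real for all $\rho$, which contradicts $R_\pm'(1)=i$.
\end{proof}

\head{Consequences}: We note three further results.

\head{(1).} \emph{For a regular vacuum solution, evenness of $f$ alone forces the metric to be symmetric or antisymmetric.} Indeed, if $m_0$ and $m_2$ are even, then (\ref{m2}) with $g_2=0$ gives $m_1(-z)^2=m_1(z)^2$ on $I$. By analyticity $m_1(-z)=\pm m_1(z)$ with a fixed sign, and Theorem \ref{main} applies.

\head{(2).} \emph{If a regular solution has $w-w_0=O(\rho^{2N+4})$ along one axis interval, then $w$ is constant, and a transformation (\ref{gauge}) makes all potentials real.} Thus all $N$ fields become purely electric at once. To see this, note that $(\bar\E,\bar\Phi)$ has metric functions $(f,-w,\gamma)$, and hence the same $m_0,\dots,m_{2N+1}$ as $(\E,\Phi)$. Now repeat the proof of (ii)$\Rightarrow$(iii) without the reflection, taking any point for $o$.

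\head{(3).} The axis criterion of \cite{kordas,mn,emr1} extends to all $N$. Let $\Omega$ be the exterior of a ball and $r^2=\rho^2+z^2$. Assume, as in \cite{emr1}, that $r(1-\E)/(1+\E)$ and $r\Phi/(1+\E)$ are analytic in $(\rho,z)/r^2$ at infinity. The data $e,\phi$ on the upper axis are then power series in $1/z$, which also define them for large negative $z$. \emph{The metric is symmetric if and only if, after a duality rotation,}
\[
e(-z)\,\overline{e(z)}=1,\qquad \phi(-z)=-e(-z)\,\overline{\phi(z)} .
\]
Indeed, $r=-z$ on the lower axis, so the values of $\E$ and $\Phi$ there are $1/e$ and $-\phi/e$. By Lemma \ref{axis}, the two relations are equivalent to $\E^\ve=\bar\E$, $\Phi^\ve=\bar\Phi$. The proof of Theorem \ref{main} applies with the normalization at $o$ replaced by $(\E,\Phi)\to(1,0)$ at infinity.

\head{Shifted Reflections}: A single shifted reflection $z\to z_0-z$ is a translate of the ordinary one, so Theorem \ref{main} characterizes it as well. A metric that is symmetric about both $z=0$ and $z=z_0/2$, with $z_0\ne0$, has period $z_0$. By Theorem \ref{rigid}(a), the potentials of a regular solution with such a metric are periodic up to a transformation (\ref{gauge}).

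This transformation can be nontrivial. An example is McIntosh's solution \cite{mcintosh},
\[
\E=\tfrac12,\qquad \Phi=\tfrac1{\sqrt2}\,e^{ikz},\qquad f=1,\qquad w=\tfrac12k\rho^2,\qquad \gamma=\tfrac18k^2\rho^2 ,
\]
with $k$ real. It obeys the shifted reduction $\Phi(\rho,z_0-z)=e^{ikz_0}\bar\Phi(\rho,z)$ for every $z_0$, and the duality phase depends on the mirror plane.

\section{Conclusion}

For every number $N$ of abelian gauge fields, the Ernst equations have $N+3$ nonlocal point reductions. Among regular solutions, one reduction gives exactly the symmetric metrics, and $N+1$ others together give exactly the antisymmetric ones. The last, $({\rm C}_{N+1})$, combines the reflection with the inversion $(\E,\Phi)\to(1/\E,\Phi/\E)$. Symmetry and antisymmetry are each decided by $2N+2$ axis coefficients of the metric, and this number is optimal.

Our classification does not cover reductions that involve derivatives or integrals of the potentials. It also remains open to describe all symmetric metrics with $N\ge2$ and no regular axis, where the gauge fields can break the symmetry.

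\end{document}
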